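\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newtheorem*{theoremA}{Theorem A (on gas dynamics)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Convex entropy and inviscid shock instability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barker, Freist\"uhler, and Zumbrun showed that a gas whose equation of state is convex, and meets all the usual structural and asymptotic requirements, may nevertheless carry one-dimensionally unstable Lax shocks. We give a short, self-contained proof of this theorem for the same equation of state. The proof needs no continuation along Hugoniot curves, no passage to vacuum, and no asymptotics in the large parameter $C$ of the example. It locates unstable shocks for every $C\ge 10$.
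\end{abstract}

\maketitle

\section{Introduction}

The stability theory of shock waves in general fluids goes back to D'yakov \cite{D} and Erpenbeck \cite{Er}, and was put on a rigorous footing by Majda \cite{M}. In one space dimension it comes down to the nonvanishing of one number, the Lopatinski determinant. This number is nonzero for weak shocks, and for all shocks of a polytropic gas. Since the assumptions of Bethe \cite{B} and Weyl \cite{W} make Hugoniot curves well behaved at every amplitude, one may ask: {\it do these assumptions, together with convexity of the equation of state, make every shock stable?}

Gardner \cite{G} asserted that convexity does not exclude instability. Barker, Freist\"uhler, and Zumbrun \cite{BFZ} found his example to be flawed and supplied a correct one, answering the question in the negative. Their example also separates the classical conditions from the relative entropy condition of Leger and Vasseur \cite{LV}, which Texier and Zumbrun \cite{TZ} showed to imply stability. Our purpose is to give a direct proof of the theorem of \cite{BFZ}.

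We consider the Lagrangian Euler equations
\begin{equation}\label{euler}
\tau_t-v_x=0,\qquad v_t+p_x=0,\qquad E_t+(pv)_x=0,\qquad E=e+v^2/2,
\end{equation}
with a smooth equation of state $e=\bar e(\tau,S)$, $\tau>0$, $S\in\R$. Pressure, temperature, and sound speed are given by $p=-\bar e_\tau$, $T=\bar e_S$, and $c^2=-p_\tau$. We write $\hat S(\tau,e)$, $\hat p(\tau,e)$, and $\check e(\tau,p)$ for entropy, pressure, and energy in the indicated variables. The standard assumptions, labeled as in \cite{BFZ}, are the structural conditions
\begin{gather}
\bar e>0,\qquad p>0,\qquad T>0,\qquad p_\tau<0,\qquad p_{\tau\tau}>0,\qquad p_S>0,\tag{G1--G6}\\
\hat p>0,\qquad (\partial_\tau-\hat p\,\partial_e)\hat p<0,\qquad (\partial_\tau-\hat p\,\partial_e)^2\hat p>0,\qquad \hat p_e>0,\tag{J1--J4}
\end{gather}
and the asymptotic conditions\footnote{The display of (H3) in \cite[\S3.2]{BFZ} has $\infty$ in place of $0$. This is a misprint: the limit verified in \cite[\S4.1]{BFZ} is $0$, and the value $\infty$ contradicts (G1)--(G6). Indeed, if $\tau<1$ and $p(\tau,S)=p(1,S_1)=P$, then $S<S_1$ and $\bar e(\tau,S)\le \bar e(1,S_1)+P$. At fixed $S$, the energy \eqref{eos} does tend to $\infty$ as $\tau\to0$.}
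\begin{gather}
\bar e,\,p\to0\ \text{ as } S\to-\infty,\qquad \bar e,\,p\to\infty\ \text{ as } S\to+\infty,\tag{H1--H2}\\
\check e(\tau,p)\to0\ \text{ as }\tau\to0,\qquad \bar e(\tau,S)\to0\ \text{ as }\tau\to\infty.\tag{H3--H4}
\end{gather}
Jumps across a shock are denoted by $[f]=f_+-f_-$. The Lopatinski determinant $\delta$ and its signed version $\Delta$ are recalled in Section \ref{s:lop}.

\begin{theoremA}
For every $C\ge10$, the equation of state
\begin{equation}\label{eos}
\bar e(\tau,S)=\frac{\exp S}{\tau}+C^2\exp\Big(\frac{S}{C^2}-\frac{\tau}{C}\Big)
\end{equation}
has the following properties.

{\rm(a)} It satisfies {\rm(G1)--(G6)}, {\rm(J1)--(J4)}, and {\rm(H1)--(H4)}. The extreme characteristic speeds are simple and genuinely nonlinear. Entropy and shock speed are strictly monotone along the forward and backward $1$- and $3$-Hugoniot curves. The entropy $\hat S(\tau,e)$ is defined and strictly concave on $\tau,e>0$.

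{\rm(b)} It admits inviscidly unstable shocks. Specifically, fix a right state with
\begin{equation}\label{right}
\tau_+=1,\qquad S_+=-C/(C^2-1).
\end{equation}
Each $S_-<S_+$ is the left entropy of exactly one Lax $1$-shock with this right state. The shock has $\Delta<0$ whenever $[S]\ge5C^2$, and it has $\delta=0$ for some value of $[S]$ in $(0,5C^2)$.
\end{theoremA}

This contains both parts of Theorem A of \cite{BFZ}: (i) equations of state with these properties exist, and (ii) \eqref{eos} is one of them for large $C$. The explicit range includes the value $C=10$, at which instability was observed numerically in \cite[\S6.2]{BFZ}.

\subsection{Inviscid analysis}
In \cite{BFZ}, Theorem A is deduced from a general stability criterion modeled on Smith's study \cite{S} of the Riemann problem. The backward Hugoniot curve is continued from weak shocks as a graph over $\tau$, with the sign of $[S]$ propagated along the way and the two Lax inequalities obtained separately. The curve is then followed to its endpoint at vacuum, where stability yields a pointwise condition on $\bar e$. That condition is shown to fail as $C\to\infty$. Further computations give monotonicity along the forward curve.

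Here we prescribe the entropy instead of the volume. On each isentrope the Hugoniot function has a single inflection point, and this gives at once both branches of the curve, both Lax inequalities, and the monotonicity required in (a). Instability then follows from the observation that, since shocks compress,
\begin{equation}\label{key}
p_-<p(\tau_+,S_-).
\end{equation}
The right side is explicit. So we can bound $[p]$ from below without knowing where the left state lies, or how the curve ends. At the state \eqref{right} the two exponentials in \eqref{eos} are equal, and what remains is one line of arithmetic.

\subsection{Discussion and earlier work}
The example \eqref{eos} is due to \cite{BFZ}, as is its use with a fixed right state and a low left pressure, a device that goes back to \cite{S}. Lemma \ref{l:lop} is the classical stability condition \cite{D,Er,M}, in the signed form of \cite[\S2.2]{BFZ}; computing it with a left eigenvector is standard for extreme shocks. Proposition \ref{p:hug} is the Bethe--Weyl theorem \cite{B,W}, and the idea of proving it by convexity along isentropes is found in Menikoff and Plohr \cite{MP}. We prove both in full. Our contribution is to combine them with \eqref{key} and the choice \eqref{right}, which makes the general criterion unnecessary.

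The proof of Theorem A occupies Sections \ref{s:lop}--\ref{s:ex}. Section \ref{s:gen}, which it does not use, recovers the general criterion in a few more lines. We do not claim that the threshold $C=10$ is sharp, and we do not address the viscous questions studied numerically in \cite{BFZ}.

\section{The signed Lopatinski determinant}\label{s:lop}

Assume (G1)--(G6). In the variables $(\tau,v,S)$, smooth solutions of \eqref{euler} obey $\tau_t=v_x$, $v_t=c^2\tau_x-p_SS_x$, $S_t=0$. The characteristic speeds are thus $-c<0<c$, with eigenvectors
\[
r_1=(1,c,0),\qquad r_2=(p_S,0,c^2),\qquad r_3=(1,-c,0).
\]
The extreme speeds are genuinely nonlinear, because $c_\tau=-p_{\tau\tau}/(2c)\ne0$.

For a jump of speed $\sigma\ne0$, the Rankine--Hugoniot conditions $\sigma[\tau]=-[v]$, $\sigma[v]=[p]$, $\sigma[E]=[pv]$ are equivalent to
\begin{equation}\label{rh}\tag{RH}
[v]=-\sigma[\tau],\qquad [p]=-\sigma^2[\tau],\qquad [e]+\tfrac12(p_++p_-)[\tau]=0.
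\end{equation}
In particular $[\tau]\neq0$ for a nontrivial jump, and $[v]^2=-[p][\tau]$. The jump is a {\it Lax $1$-shock} if $-c_+<\sigma<-c_-$. Lax $3$-shocks are the images of these under $(x,v)\mapsto(-x,-v)$.

The {\it Lopatinski determinant} of a $1$-shock is
\[
\delta=\det\big([U],r_2,r_3\big),
\]
where $U=(\tau,v,E)$, and the $r_j$ are taken at $U_+$ and expressed in these conservative variables. Inviscid stability requires $\delta\ne0$. Following \cite{BFZ}, deform the shock continuously through Lax $1$-shocks to zero amplitude, and multiply $\delta$ by the sign that it has near the end of the deformation. The result is the {\it signed Lopatinski determinant} $\Delta$. (Corollary \ref{c:lax} provides such a deformation.)

\begin{lemma}\label{l:lop}
For a Lax $1$-shock, $\delta$ is a nonzero multiple of
\begin{equation}\label{lop}
\Lambda:=c\,(c+|\sigma|)-\frac{p_S}{T}\,[p],
\end{equation}
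where $c$, $p_S$, $T$ are evaluated at $U_+$. For any choice of deformation, $\Delta$ has the sign of $\Lambda$.
\end{lemma}

\begin{proof}
The covector $\ell=c^2\,d\tau+c\,dv-p_S\,dS$ at $U_+$ annihilates $r_2$ and $r_3$, and $\ell(r_1)=2c^2$. Hence $\delta=\kappa\,\ell([U])$, with $\kappa=\det(r_1,r_2,r_3)/(2c^2)\ne0$. In conservative variables $T\,dS=dE-v\,dv+p\,d\tau$, and by \eqref{rh} this form takes on $[U]$ the value
\[
[E]-v_+[v]+p_+[\tau]=[e]+p_+[\tau]-\tfrac12[v]^2=[p][\tau].
\]
Since $[v]=|\sigma|[\tau]$, we obtain $\delta=\kappa[\tau]\Lambda$. Along a deformation, $\kappa[\tau]$ is continuous and nonzero, so it keeps its sign. Near zero amplitude $\Lambda>0$, because $[p]\to0$ while $c$ has a positive limit.
\end{proof}

\section{The Hugoniot curve}\label{s:hug}

Fix a base state $(\tau_0,S_0)$ and put $h=\tau-\tau_0$. The last equation of \eqref{rh}, which is symmetric in the two states, asks for the vanishing of
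\[
H(\tau,S):=\bar e(\tau,S)-e_0+\tfrac12\big(p(\tau,S)+p_0\big)h.
\]
Besides (G1)--(G6), we assume in this section that
\begin{equation}\label{small}
p\to\infty\quad\text{and}\quad \bar e/p\to0\qquad\text{as $\tau\to0$ with $S$ fixed.}
\end{equation}

\begin{proposition}[Bethe--Weyl]\label{p:hug}
For each $S\in\R$, the function $H(\cdot,S)$ has exactly one zero $\tau(S)$. It depends continuously on $S$, and $\tau(S_0)=\tau_0$. For $S\ne S_0$ it depends smoothly on $S$, and at $(\tau(S),S)$ we have, with $m:=(p_0-p)/h$,
\begin{equation}\label{three}
h\,(S-S_0)<0,\qquad h\,(m-c^2)>0,\qquad \frac{dm}{dS}=\frac{2T}{h^2}>0.
\end{equation}
\end{proposition}

\begin{proof}
Differentiation at fixed $S$ gives
\begin{equation}\label{der}
2H_\tau=p_0-p-c^2h,\qquad 2H_{\tau\tau}=p_{\tau\tau}\,h.
\end{equation}
Thus $H(\cdot,S)$ is strictly concave to the left of $\tau_0$ and strictly convex to the right. At $\tau_0$ itself, $H=\bar e(\tau_0,S)-e_0$ has the sign of $S-S_0$, while $2H_\tau=p_0-p(\tau_0,S)$ has the opposite sign.

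Let $S\le S_0$. The slope $H_\tau$ is least at $\tau_0$, where it is nonnegative, so $H_\tau>0$ for $\tau\ne\tau_0$. Also $H\ge \frac12p_0h-e_0\to\infty$ as $\tau\to\infty$. Hence there is exactly one zero. It equals $\tau_0$ if $S=S_0$, and exceeds $\tau_0$ if $S<S_0$.

Let $S>S_0$. By the first case, with the two states exchanged, every zero lies in $(0,\tau_0)$. There $H$ is concave, and $H(\tau_0,S)>0$. So $H_\tau>0$ at any zero, and there is at most one. There is one, because $H\to-\infty$ as $\tau\to0$ by \eqref{small}.

In both cases $H(\tau,S)$ has the sign of $\tau-\tau(S)$, which makes $\tau(S)$ continuous. For $S\ne S_0$ we have shown the first inequality in \eqref{three}, and also that $H_\tau>0$ at the zero. This gives smoothness by the Implicit Function Theorem, and it is the second inequality by \eqref{der}. Finally, along the curve,
\[
p=p_0-mh,\qquad \bar e=e_0-p_0h+\tfrac12mh^2.
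\]
Inserting these in $d\bar e=T\,dS-p\,dh$ leaves $T\,dS=\frac12h^2\,dm$.
\end{proof}

The {\it forward} $k$-Hugoniot curve of a state consists of the right states of the Lax $k$-shocks having it as left state. The {\it backward} curve is defined with left and right exchanged.

\begin{corollary}\label{c:lax}
A nontrivial solution of \eqref{rh} with $\sigma<0$ is a Lax $1$-shock if and only if $[S]>0$, and then $[\tau]<0$. Each forward or backward $1$- or $3$-Hugoniot curve issues continuously from its base state and is parametrized by $S$ on an open half-line ending at $S_0$. Along it, $|\sigma|$ is a strictly increasing function of $S$.
\end{corollary}

\begin{proof}
Given two distinct states related by $H=0$, apply Proposition \ref{p:hug} with each in turn as base. Their entropies differ. The state of higher entropy has the smaller volume and has $c^2>m$. The other has $c^2<m$, so that $m>0$. As $\sigma^2=m$ in \eqref{rh}, the first assertion follows. Therefore the branches $S>S_0$ and $S<S_0$, completed by $\sigma=-\sqrt m$ and $[v]=-\sigma[\tau]$, are exactly the forward and backward $1$-curves. Reflection gives the $3$-curves, and \eqref{three} gives the monotonicity.
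\end{proof}

\section{The counterexample}\label{s:ex}

Set $a=\tau^{-1}\exp S$ and $b=\exp(S/C^2-\tau/C)$. For the equation of state \eqref{eos},
\begin{equation}\label{table}
\begin{aligned}
\bar e&=a+C^2b, &\qquad p&=a/\tau+Cb, &\qquad T&=a+b,\\
c^2&=2a/\tau^2+b, & p_{\tau\tau}&=6a/\tau^3+b/C, & p_S&=a/\tau+b/C.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem A(a)}
Conditions (G1)--(G6), (H1), (H2), (H4), and \eqref{small} can be read off from \eqref{table}. In particular $\hat S$, $\hat p$, and $\check e$ are defined and smooth for all positive values of their arguments. At fixed $p$ we have $\exp S\le p\tau^2$, so $a,b\to0$ as $\tau\to0$; this is (H3). Since $\partial_\tau-\hat p\,\partial_e$ is differentiation at fixed $S$, and $\hat p_e=p_S/T$, conditions (J1)--(J4) restate (G2), (G4), (G5), (G6). The assertions on characteristic speeds and Hugoniot curves were proved in Section \ref{s:lop} and Corollary \ref{c:lax}.

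The Hessian of $a$ has positive diagonal and determinant $a^2/\tau^2$, and $b$ is the exponential of a linear function. Hence $D^2\bar e>0$. Differentiating $\bar e(\tau,\hat S(\tau,e))=e$ twice gives
\[
T\,D^2\hat S=-J^{\top}(D^2\bar e)\,J<0,
\]
where $J$ is the invertible Jacobian matrix of $(\tau,e)\mapsto(\tau,\hat S)$. \qed

\subsection{Proof of Theorem A(b)}
At the state \eqref{right}, $a$ and $b$ have the same value $y=\exp S_+$. So at $U_+$,
\[
p=(1+C)\,y,\qquad c^2=3y,\qquad \frac{p_S}{T}=\frac{1+C}{2C}.
\]
By Corollary \ref{c:lax}, each $S_-<S_+$ determines exactly one Lax $1$-shock with this right state, and $\tau_->1$. If $[S]\ge5C^2$, then
\[
p_-<p(1,S_-)=y\exp(-[S])+Cy\exp(-[S]/C^2)\le\exp(-5)\,p_+<\frac{p_+}{121}.
\]
Using $C\ge10$ and the Lax inequality $|\sigma|<c$, we conclude that
\[
\frac{p_S}{T}\,[p]>\frac{120}{121}\cdot\frac{(1+C)^2}{2C}\,y\ \ge\ 6y=2c^2>c\,(c+|\sigma|).
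\]
Thus $\Lambda<0$, and $\Delta<0$ by Lemma \ref{l:lop}. Finally, $\Lambda$ is continuous in $S_-$ and positive for $S_-$ near $S_+$. It therefore vanishes for some $[S]\in(0,5C^2)$, and there $\delta=0$. \qed

\begin{remark}
The mechanism is visible in \eqref{table}. Where $a$ and $b$ are comparable and $\tau=1$, the second term of \eqref{eos} makes the pressure of order $Cy$, while $c^2$ is of order $y$ and the first term keeps $p_S/T$ of order one. Any shock that produces a fixed fraction of this pressure is unstable once $C$ is large.
\end{remark}

\section{The general criterion}\label{s:gen}

The same formulas give the stability criterion of \cite[Theorem 1.1]{BFZ} for a complete equation of state.

\begin{proposition}\label{p:gen}
Assume {\rm(G1)--(G6)} and {\rm(H1)--(H2)}. All Lax $1$-shocks with right state $U_+$ have $\Delta>0$ if and only if $\hat p_\tau\le cp/\sqrt{2e}$ at $U_+$.
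\end{proposition}

\begin{proof}
Hypothesis \eqref{small} served only to produce a zero of $H$ for $S>S_0$. The description of Lax shocks and of the backward $1$-curve in Corollary \ref{c:lax} therefore remains valid. By \eqref{lop} and \eqref{rh},
\[
\frac{\Lambda}{[p]}=\frac{c^2}{[p]}+\frac{c}{|[v]|}-\hat p_e,\qquad 0<[p]<p_+,\qquad [v]^2=2[e]+2p_-[\tau]<2e_+.
\]
Let $S_-\to-\infty$. Then $p_-\to0$ by \eqref{key}, and likewise $e_-<\bar e(\tau_+,S_-)\to0$, while $|[\tau]|<2e_+/p_+$ by \eqref{rh}. So $[p]\to p_+$ and $[v]^2\to2e_+$. Hence the infimum of $\Lambda/[p]$ is the value of $c^2/p+c/\sqrt{2e}-\hat p_e$ at $U_+$, and it is not attained. Since $\hat p_\tau=p\hat p_e-c^2$, this infimum is nonnegative exactly when $\hat p_\tau\le cp/\sqrt{2e}$.
\end{proof}

\begin{remark}
The criterion is printed in \cite{BFZ} with a strict inequality. The proof shows that equality at $U_+$ is allowed. It also shows that $|\sigma|$ decreases to $\mu:=p/\sqrt{2e}$ along the backward curve, so that $\mu<c$. The conditions (Strong), (Medium$_{\rm U}$), (Medium$_{\rm S}$), and (Weak) of \cite{BFZ} bound $\hat p_\tau$ by $0$, $\mu^2$, $c\mu$, and $c^2$, respectively, and so each implies the next. We have not treated the remaining assertions of their Theorem 1.1, namely Smith's uniqueness criterion \cite{S} and the extension to pressure laws given without an energy function.
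\end{remark}

\end{document}
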